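\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Proper Robustness with Multidimensional Types:\\ Substitutes and the Vickrey Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proper robustness, a lexicographic refinement of the maxmin criterion, leads a revenue-maximizing seller to allocate efficiently in one-dimensional screening and single-good auctions. This paper studies the sale of many goods to many bidders with multidimensional types. On tie-free grids of gross substitutes valuations, the properly robust mechanism is essentially unique and is an explicit discrete version of the Vickrey auction. It remains properly robust when dominant strategies are not required and the seller may use any mechanism. The substitutes condition is sharp. With four or more bidders and a domain containing the additive valuations, efficiency is attainable as a limit of properly robust mechanisms if and only if every valuation in the domain satisfies gross substitutes.
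\end{abstract}

\section{Introduction}

Revenue maximization is poorly understood when private information is multidimensional. Even with one buyer, Bayesian-optimal mechanisms involve exclusion and bunching, and their revenue can fall when valuations rise \citep{Armstrong,RochetChone,HartReny}. With several bidders and several goods, solutions are known only for special preferences and priors. The efficient benchmark, the Vickrey auction, needs no prior. But it is not clear why a seller who cares only about revenue would choose it.

\cite{K} suggests a reason. He calls a mechanism \textit{properly robust} if it is optimal against a hierarchy of beliefs that ranks type profiles from the least to the most profitable. In one-dimensional screening and in single-good auctions, this criterion selects efficient mechanisms. The argument rests on the fact that, under efficiency, the seller's payoff increases with types. A distortion then sacrifices revenue at a profile she is more worried about in order to gain revenue at a profile she is less worried about.

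With several goods, this monotonicity fails. Suppose two bidders each want at most one of two goods. If their values are $(2,0)$ and $(1,0)$, the Vickrey auction earns $1$. If the second bidder's values rise to $(1,1)$, it earns nothing. This paper determines when the efficiency result nevertheless survives. With a single buyer it always does. For auctions, there are three main results.

First, suppose that goods are gross substitutes, that valuations lie on a monetary grid, and that ties are removed by arbitrarily small handling costs. Then every properly robust mechanism is efficient, and bidders' payoffs are uniquely determined (Proposition \ref{grid}). Payments have a closed form and exceed Vickrey payments by at most one monetary unit per good. The numbers of goods and bidders are arbitrary, and the seller is free to bundle, withhold, and randomize.

Second, the substitutes condition is necessary (Proposition \ref{iff}). Suppose there are at least four bidders, and that the domain contains the additive valuations and one valuation that violates gross substitutes. However the domain is discretized, the worst-case welfare loss of properly robust mechanisms does not vanish as the discretization becomes fine.

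Third, dominant strategies need not be assumed (Proposition \ref{all}). Let the seller use any mechanism, and even tailor it to the bidders' beliefs about one another. If she evaluates each profile of valuations by the revenue she can guarantee there, the discrete Vickrey auction is still properly robust.

The key to the positive results is a particular way of lowering a valuation: subtract the same amount from the value of every good. The incentive constraints that determine information rents run in this direction, whatever the other bidders report. Moreover, under substitutes, lowering one bidder's valuation in this direction raises the rents of all his rivals and so lowers revenue. Revenue is therefore monotone along the constraints that matter. With complements, the arrival of a bidder can lower revenue, and a cautious seller responds by charging him an entry fee.

Section \ref{framework} recalls the criterion. Sections \ref{screening} and \ref{auction} treat screening and auctions. Section \ref{beyond} drops the dominant strategy requirement. Section \ref{discussion} discusses limitations and related literature. All proofs are in Appendix \ref{proofs}.

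\section{Modeling framework}\label{framework}

The definitions in this section are due to \cite{K}, building on \cite{BBD}. There is a finite set $\Theta$ of type profiles. Each mechanism, or lottery over mechanisms, gives the seller a \textbf{payoff vector} $y\in\R^\Theta$. Such vectors are called feasible.

A \textbf{lexicographic probability system (LPS)} is a list $\mu=(\mu_1,\ldots,\mu_K)$ of distributions on $\Theta$. A feasible $y$ is \textbf{$\mu$-optimal} if it lexicographically maximizes $(\mu_1\cdot y,\ldots,\mu_K\cdot y)$ among feasible vectors. The LPS has \textbf{full support} if $r(\theta):=\min\{k:\mu_k(\theta)>0\}$ exists for every $\theta$. It is \textbf{strongly adversarial} with respect to $y$ if $r(\theta)\le r(\theta')$ implies $y(\theta)\le y(\theta')$.

\begin{definition}
A mechanism is \textbf{properly robust} if its payoff vector $y$ is $\mu$-optimal for some full support LPS $\mu$ that is strongly adversarial with respect to $y$.
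\end{definition}

The \textbf{leximin} order sorts each payoff vector from its lowest to its highest entry and then compares lexicographically. Proposition 4 of \cite{K} shows that properly robust mechanisms are leximin optimal, and that the converse holds when the seller chooses a lottery over finitely many mechanisms.

\section{Screening}\label{screening}

A seller offers products $q\in\mathcal Q$, at cost $c(q)$, to one buyer with a type $\theta$ in a finite set $\Theta$. The buyer's payoff at price $p$ is $u(q,\theta)-p$, and his outside option is zero. A mechanism assigns each type a lottery over products and a price, subject to incentive compatibility and individual rationality. The seller's payoff is her expected profit. The only assumption is that each type has a unique surplus-maximizing product. Neither types nor products need be ordered.

\begin{proposition}[Screening: efficiency on every type space]\label{screen}
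There is a unique properly robust mechanism. It is efficient, and it charges every type at least as much as any other efficient mechanism does.
\end{proposition}

The reason is that a type who is tempted by another type's contract can be offered his own efficient product at the same markup, and he will weakly prefer it. Binding constraints therefore point from more profitable to less profitable types. With several buyers this argument is unavailable, because one buyer's report affects what can be collected from the others.

\section{Auction design}\label{auction}

\subsection{Environment}

The seller owns a set $M$ of $m$ indivisible goods and faces bidders $i=1,\ldots,I$. A \textbf{valuation} is a nondecreasing function $v:2^M\to\R_+$ with $v(\emptyset)=0$. Bidder $i$ has a finite set of types $\Theta_i$, and the valuation of type $\theta_i$ is written $\theta_i(\cdot)$. (Distinct types are allowed to have the same valuation.) Let $\Theta:=\prod_i\Theta_i$. An \textbf{allocation} $x=(x_1,\ldots,x_I)$ is a list of disjoint bundles. Goods may be left unsold.

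A \textbf{direct mechanism} $(Q,P)$ assigns to each $\theta\in\Theta$ a lottery $Q(\theta)$ over allocations and payments $P(\theta)\in\R^I$. Bidder $i$'s \textbf{rent} is $U_i(\theta):=\E_{Q(\theta)}[\theta_i(x_i)]-P_i(\theta)$. The set $\mathcal M$ consists of the direct mechanisms that are dominant strategy incentive compatible and ex post individually rational:
\[
U_i(\theta)\ge\max\big\{0,\ \E_{Q(\hat\theta_i,\theta_{-i})}[\theta_i(x_i)]-P_i(\hat\theta_i,\theta_{-i})\big\}\quad\text{for all } i,\ \theta,\ \hat\theta_i .
\]
In this section the seller chooses from $\mathcal M$. This set is convex, so lotteries over mechanisms add nothing. Her payoff is revenue, $R(\theta):=\sum_iP_i(\theta)$.

Let $W(\theta):=\max_x\sum_i\theta_i(x_i)$. The \textbf{welfare loss} is $L(\theta):=W(\theta)-\E_{Q(\theta)}[\sum_i\theta_i(x_i)]$, so that
\begin{equation}\label{account}
R=W-L-\sum_iU_i .
\end{equation}
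A mechanism is \textbf{efficient} if $L$ is identically zero. The \textbf{Vickrey auction} is efficient and leaves the rents $U^V_i(\theta):=W(\theta)-W(0,\theta_{-i})$, where $0$ is the zero valuation. Its revenue is denoted by $R^V$.

A bundle $S$ is \textbf{demanded} by $v$ at prices $p\in\R^M_+$ if it maximizes $v(S)-p(S)$, where $p(S):=\sum_{k\in S}p_k$. The valuation satisfies \textbf{gross substitutes} if, whenever $S$ is demanded at $p$ and $p'\ge p$, some bundle demanded at $p'$ contains every good in $S$ whose price is unchanged \citep{KC}. Examples include additive valuations, unit-demand valuations, and decreasing marginal values for identical units.

In contrast to screening, efficiency cannot be expected on every type space, even under substitutes.

\begin{example}\label{sparse}
There are two goods and two additive bidders. Bidder 1's values are $A=(3,1)$ or $A'=(0,2)$. Bidder 2's are $B=(1,0)$ or $B'=(4,0)$. The efficient allocation is the same at $(A',B')$, $(A,B')$, and $(A',B)$, and types $A$ and $B$ value their bundles in it at $1$. So an efficient mechanism earns at most $2$ at $(A',B')$.

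Now consider the following mechanism. At $(A,B)$, sell only the first good, to bidder 1, for $3$. At $(A,B')$, sell only the first good, to bidder 2, for $4$. If bidder 1 reports $A'$, sell him the second good for $2$ and sell bidder 2 the first good for $1$. This mechanism belongs to $\mathcal M$ and always earns at least $3$. No efficient mechanism is even maxmin optimal. \hfill$\lozenge$
\end{example}

\subsection{The discrete Vickrey auction}

In Example \ref{sparse}, the seller is sure that the bidders' values are not slightly lower than those listed. The type spaces defined next remove this certainty. For $t\ge0$, the \textbf{discount} of $v$ by $t$ is the valuation
\[
(v\ominus t)(S):=\max_{T\subseteq S}\ \big\{v(T)-t|T|\big\}.
\]
For additive or unit-demand valuations, this lowers the value of each good by $t$, stopping at zero. Discounting preserves gross substitutes (Appendix \ref{substitutes}), and $(v\ominus s)\ominus t=v\ominus(s+t)$.

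\begin{definition}
Fix a monetary unit $\delta>0$ and handling costs $0<\tau_1<\cdots<\tau_I<\delta$. For each $i$, let $G_i$ be a non-empty finite set of gross substitutes valuations with values in $\delta\mathbb Z$, such that $w_i\in G_i$ implies $w_i\ominus\delta\in G_i$. The associated \textbf{substitutes grid} is the type space in which bidder $i$ has one type for each $w_i\in G_i$, with valuation $\theta_i=w_i\ominus\tau_i$.
\end{definition}

For instance, $G_i$ may consist of all gross substitutes valuations in whole cents up to some bound, or of all such unit-demand valuations. The sets may differ across bidders. The handling costs serve to remove ties between bidders. They may be arbitrarily small, and their order is a matter of labeling. Throughout, $w$ denotes the profile of gross valuations underlying $\theta$. If $w_i\ne0$, the \textbf{parent} of $\theta_i$ is the type with gross valuation $w_i\ominus\delta$. This makes $\Theta_i$ a tree rooted at the zero valuation.

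For $\sigma\in\R^I_+$, define
\[
F_w(\sigma):=\max_x\sum_j\big[w_j(x_j)-\sigma_j|x_j|\big]=W(w_1\ominus\sigma_1,\ldots,w_I\ominus\sigma_I),
\]
and call a maximizer \textbf{$\sigma$-optimal for $w$}. In particular, $W(\theta)=F_w(\tau)$. Let $d^i\in\R^I_+$ have coordinates $d^i_j=\delta$ for $j\ge i$ and $d^i_j=0$ for $j<i$.

\begin{definition}
The \textbf{discrete Vickrey auction} selects an allocation $x^*(\theta)$ that is $\tau$-optimal for $w$, and charges bidder $i$ the amount $\theta_i(x^*_i(\theta))-U^*_i(\theta)$, where
\begin{equation}\label{rent}
U^*_i(\theta):=F_w(d^i)-F_{(0,w_{-i})}(d^i).
\end{equation}
Its revenue is $R^*:=W-\sum_iU^*_i$.
\end{definition}

Thus each bidder keeps his marginal contribution to an auxiliary economy. In that economy, he and the bidders with higher handling costs bear a cost of one monetary unit per good, and the remaining bidders bear none.

\subsection{Properly robust mechanisms}

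\begin{proposition}[Auction: proper robustness under substitutes]\label{grid}
On every substitutes grid, the discrete Vickrey auction belongs to $\mathcal M$ and is properly robust. A mechanism in $\mathcal M$ is properly robust if and only if it is efficient and its rents are given by \eqref{rent}. Moreover, for all $i$ and $\theta$,
\[
U^V_i(\theta)-\delta|x^*_i(\theta)|\le U^*_i(\theta)\le U^V_i(\theta),
\qquad\text{so that}\qquad R^V\le R^*\le R^V+m\delta .
\]
\end{proposition}

The proof rests on two properties. The first is that the rents \eqref{rent} are the smallest that deter each type from imitating his parent. The second is that $R^*$ weakly falls when any one type is replaced by his parent. Profiles can therefore be listed in increasing order of revenue with parents always first. Against the LPS that follows this list, the rents at a profile have already been bounded below by the time that profile is considered. The best the seller can then do is to maximize surplus.

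With one good, let the handling costs vanish and average over their possible orders. A winner who faces $J$ rivals tied at the second-highest value $b>0$ then pays $b+\delta J/(J+1)$. This is the payment rule that \cite{K} derives for the single-good auction.

\subsection{Necessity of substitutes}

The next result characterizes the preferences under which proper robustness is compatible with efficiency. Its statement does not refer to any particular grid.

Normalize values so that adding a good to a bundle raises its value by at most one. A \textbf{domain} is a compact set $\mathcal V$ of such valuations that is closed under discounting and contains every additive valuation with values in $[0,1]$ for each good. For example, the additive valuations, one further valuation, and its discounts form a domain. A \textbf{discretization} of $\mathcal V$ is a sequence of finite type spaces $\Theta^n$ such that, for every $i$, the set of valuations in $\Theta^n_i$ converges to $\mathcal V$ in the Hausdorff distance. Properly robust mechanisms exist on every finite type space (Lemma \ref{exist}).

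\begin{proposition}[Auction: efficiency if and only if substitutes]\label{iff}
Let $\mathcal V$ be a domain and let $I\ge4$. The following are equivalent.
\begin{enumerate}
\item Every valuation in $\mathcal V$ satisfies gross substitutes.
\item Along some discretization of $\mathcal V$, all properly robust mechanisms are efficient and their rents satisfy $\max_{i,\,\theta\in\Theta^n}|U^n_i(\theta)-U^V_i(\theta)|\to0$.
\item Along some discretization of $\mathcal V$, some sequence of properly robust mechanisms satisfies $\max_{\theta\in\Theta^n}L^n(\theta)\to0$.
\end{enumerate}
\end{proposition}

The implication from 1 to 2 uses neither the additive valuations nor the bound on $I$.

The converse rests on a property shared by all properly robust auctions. Holding his rivals fixed, a bidder must earn zero rent at one of his least profitable types. Otherwise the seller would occasionally charge him an entry fee, which drives away only types she is less worried about. If properly robust mechanisms became efficient, they would converge to the Vickrey auction, and this property would imply that an additional bidder never lowers Vickrey revenue. As \cite{AM} showed, that is false without substitutes.

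\section{Beyond dominant strategies}\label{beyond}

\subsection{Environment}

A \textbf{belief system} $\beta$ gives each type $\theta_i$ a distribution $\beta_i(\cdot\mid\theta_i)$ on $\Theta_{-i}$. As in \cite{CE}, no common prior is required. A direct mechanism is \textbf{$\beta$-feasible} if it is Bayesian incentive compatible and interim individually rational under $\beta$. A \textbf{contingent mechanism} specifies a $\beta$-feasible direct mechanism, with revenue $R_\beta$, for every $\beta$. The seller's payoff at $\theta$ is her \textbf{guarantee} $\inf_\beta R_\beta(\theta)$. Contingent mechanisms with a guarantee of $-\infty$ at some profile are disregarded.

This class is deliberately generous. By the revelation principle, it includes every game with voluntary participation, together with any choice of an equilibrium for each belief system. Taking the infimum over richer hierarchies of beliefs could only lower guarantees. Every element of $\mathcal M$ is a contingent mechanism that ignores $\beta$.

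\subsection{Properly robust mechanisms}

\begin{proposition}[Auction: proper robustness among all mechanisms]\label{all}
On every substitutes grid, a contingent mechanism is properly robust if and only if its guarantee equals $R^*$ at every profile. In particular, the discrete Vickrey auction is properly robust among all contingent mechanisms.
\end{proposition}

The proof shows that a mechanism whose guarantee exceeds $R^*$ at some profile must fall short of $R^*$ at another profile where $R^*$ is weakly lower.

\subsection{Bayesian foundations}\label{bayes}

The discrete Vickrey auction can also be reached from expected utility, through either pessimism or risk aversion. Fix a substitutes grid. Choose $g>0$ such that, at every profile, each inefficient allocation loses at least $g$ in welfare, and set $\kappa:=m\delta/g$. Write $\theta'_i\succeq\theta_i$ if $\theta_i$ is obtained from $\theta'_i$ by passing to the parent zero or more times. Given a prior $\rho$ on $\Theta$, let
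\[
\lambda_i(\theta):=\sum_{\theta'_i\succeq\theta_i}\rho(\theta'_i,\theta_{-i})
\qquad\text{and}\qquad
\omega(\theta):=\rho(\theta)-\kappa\sum_i\big[\lambda_i(\theta)-\rho(\theta)\big].
\]
Call $\rho$ \textbf{steep} if $\omega(\theta)>0$ for all $\theta$. This says that inverse hazard rates along the trees are small. The steep priors form a non-empty open set.

\begin{proposition}[Auction: Bayesian foundations]\label{found}
Fix a substitutes grid.
\begin{enumerate}
\item If $\rho$ is steep, there is a belief system $\beta$ such that the discrete Vickrey auction maximizes $\E_\rho[R]$ among all $\beta$-feasible mechanisms, and hence on $\mathcal M$.
\item Let $\rho$ be any prior with full support. For each $\alpha>0$, take a mechanism that maximizes $\E_\rho[-e^{-\alpha R}]$ on $\mathcal M$. As $\alpha\to\infty$, its revenue converges to $R^*$ and its welfare loss converges to zero at every profile.
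\end{enumerate}
\end{proposition}

\section{Discussion and related literature}\label{discussion}

Under gross substitutes, caution about revenue is enough to deliver an efficient allocation, approximately Vickrey payments, and an optimal mechanism with dominant strategies. The results have limits. The positive auction results are proved on substitutes grids. Example \ref{sparse} shows that some restriction is needed, and it is not claimed that every discretization of a substitutes domain leads to efficiency. In particular, grids with exact ties between bidders are not treated. The necessity result concerns dominant strategy mechanisms, at least four bidders, and the worst-case welfare loss. Finally, a continuum of types enters only as a limit of finite type spaces, in the spirit of the limit-of-finite refinements of \cite{SS}.

The closest paper is \cite{K}. The criterion, its relation to leximin, and the idea that efficiency spreads upward from the least profitable profiles are his. His applications have one-dimensional types, and his auctions are required to have dominant strategies. Proposition \ref{screen} contains his characterization of properly robust screening. \cite{Carroll} obtains tractability in multidimensional screening from a different robustness concern, namely unknown correlation with known marginals. In the Bayesian model, \cite{Yin} solves the case of additive bidders with independent uniform values, and finds both exclusion and a strict cost of dominant strategies. \cite{Hartline} documents failures of revenue monotonicity in matching markets.

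Other revenue arguments for the Vickrey auction constrain the allocation from the outset. \cite{KP} maximize revenue among efficient mechanisms, and \cite{PBS} do so on general type spaces by computing shortest paths. \cite{KMS} show that, with unit demand, the Vickrey auction maximizes ex post revenue among strategy-proof, individually rational mechanisms that allocate every object, treat equals equally, and pay no subsidies. Here efficiency is a conclusion. The link between substitutes and the effect of entry on Vickrey revenue is due to \cite{AM}, and Lemma \ref{entry} is a version of their construction. Lemmas \ref{submod} and \ref{round} use standard techniques of discrete convex analysis \citep{Murota}.

The beliefs used in Section \ref{beyond} are built from the multipliers on incentive constraints, following \cite{CE} and \cite{CL}. The latter obtain foundations for dominant strategies, given a regular prior, when each agent's binding constraints form a tree that does not depend on the others' types. \cite{Yamashita} obtains related results for undominated strategies. What is added here is that discounting provides such a tree for all gross substitutes valuations and that revenue is monotone along it, which makes a prior unnecessary. Proposition \ref{all} is consistent with the critique of \cite{Borgers}, who compares mechanisms belief by belief rather than through their guarantees. The connection between leximin and extreme concavity in Proposition \ref{found} goes back to \cite{Hammond}.

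\appendix

\section{Proofs}\label{proofs}

\subsection{Preliminaries on the criterion}

\begin{lemma}\label{sort}
\begin{enumerate}
\item[(a)] Suppose that, for some $t$, $\min\{y',t\}\ge\min\{y,t\}$ at every profile, with strict inequality somewhere. Then $y'$ is strictly above $y$ in the leximin order.
\item[(b)] Suppose that a feasible $y^*$ is nondecreasing along a list $\theta^1,\ldots,\theta^N$ of all profiles, and that every other feasible vector is below $y^*$ at the first profile where the two differ. Then a mechanism is properly robust if and only if its payoff vector is $y^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After sorting, the truncation of $y'$ is coordinatewise at least that of $y$, and the two are not equal. At the first coordinate where they differ, the entry of $y$ is below $t$ and below the entry of $y'$. All earlier entries are equal and unaffected by truncation.

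(b) The LPS consisting of the point masses on $\theta^1,\ldots,\theta^N$ has full support and is strongly adversarial with respect to $y^*$, and $y^*$ is optimal against it. Now let a feasible $y$ first differ from $y^*$ at $\theta^k$, and put $t:=y^*(\theta^k)$. Then $\min\{y^*,t\}\ge\min\{y,t\}$, strictly at $\theta^k$. By (a), $y$ is not leximin optimal, so it is not properly robust.
\end{proof}

\begin{lemma}\label{exist}
In the auction model with any finite type space, there is a polytope $\mathcal M_0\subseteq\mathcal M$ such that every mechanism in $\mathcal M\setminus\mathcal M_0$ is weakly dominated in revenue by one in $\mathcal M_0$. A properly robust mechanism exists.
\end{lemma}

\begin{proof}
Let $H$ bound all values, and let $\mathcal M_0$ consist of the mechanisms in $\mathcal M$ with payments in $[-H,H]$. Given a mechanism, for each $i$ and $\theta_{-i}$, raise all payments $P_i(\cdot,\theta_{-i})$ by a common amount until some type has zero rent. The constraints still hold. Since the zero-rent type can imitate any other, all rents now lie in $[0,H]$. So the new mechanism is in $\mathcal M_0$.

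By compactness, $\mathcal M_0$ has a leximin optimum. Since $\mathcal M_0$ is the convex hull of finitely many mechanisms, Proposition 4 of \cite{K} shows that this optimum is properly robust within $\mathcal M_0$. By the dominance just established, it is optimal against the same LPS within $\mathcal M$.
\end{proof}

\subsection{Proof of Proposition \ref{screen}}

Let $s(\theta):=\max_q\{u(q,\theta)-c(q)\}$. Types are listed and priced recursively. Suppose $\theta^1,\ldots,\theta^{k-1}$ have been assigned contracts $(q_j,p_j)$, $j<k$. Let $b_k(\theta)$ be the maximum of $0$ and the numbers $u(q_j,\theta)-p_j$ for $j<k$. Choose $\theta^k$ to minimize $s-b_k$ among the remaining types. Assign it its efficient product $q_k$ at the price $p_k:=u(q_k,\theta^k)-b_k(\theta^k)$. The resulting profit is $y_k:=s(\theta^k)-b_k(\theta^k)$.

For every type $\theta$ and every $k$,
\begin{equation}\label{markup}
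u(q_k,\theta)-p_k=u(q_k,\theta)-c(q_k)-y_k\le s(\theta)-y_k .
\end{equation}
Together with the choice of $\theta^k$, this gives $s-b_{k+1}\ge y_k$ on the remaining types. So $y_1\le y_2\le\cdots$. By construction, $\theta^k$ weakly prefers its contract to the outside option and to all earlier contracts. For $j>k$, \eqref{markup} gives $u(q_j,\theta^k)-p_j\le s(\theta^k)-y_j\le b_k(\theta^k)$. The mechanism is therefore incentive compatible and individually rational.

Any mechanism that assigns the same contracts to $\theta^1,\ldots,\theta^{k-1}$ leaves $\theta^k$ a rent of at least $b_k(\theta^k)$. It thus earns at most $y_k$ from $\theta^k$, with equality only if it assigns $(q_k,p_k)$. Induction and Lemma \ref{sort}(b) give proper robustness and uniqueness. Finally, if an efficient mechanism charges each $\theta^j$ with $j<k$ at most $p_j$, it leaves $\theta^k$ at least $b_k(\theta^k)$, and so charges it at most $p_k$. \qed

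\subsection{Preliminaries on gross substitutes}\label{substitutes}

Let $\pi_v(p):=\max_S\{v(S)-p(S)\}$, and let $\one$ be the vector of ones in $\R^M$. The following published facts are used.

\begin{enumerate}
\item[(S1)] A valuation $v$ satisfies gross substitutes if and only if $\pi_v$ is submodular on $\R^M_+$ \citep{AM}.
\item[(S2)] Under gross substitutes, a bundle is demanded if and only if it cannot be improved by adding one good, dropping one good, or exchanging one good for another \citep{GS}.
\item[(S3)] If all bidders' valuations satisfy gross substitutes, there are prices $p\ge0$ and an allocation such that every bidder demands his bundle and unsold goods have price zero \citep{KC,GS}.
\item[(S4)] A valuation $v$ satisfies gross substitutes if and only if it is M$^\natural$-concave \citep{FY}. That is, for all bundles $S,T$ and $k\in S\setminus T$, there is $Y\subseteq T\setminus S$ with $|Y|\le1$ such that
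\[
v(S)+v(T)\le v\big((S\setminus\{k\})\cup Y\big)+v\big((T\setminus Y)\cup\{k\}\big).
\]
In that case $\pi_v$ is L$^\natural$-convex, so $(p,s)\mapsto\pi_v(p-s\one)$ is submodular on $\R^M\times\R$ \citep[Chapter 8]{Murota}.
\end{enumerate}

For $p\ge0$ and $t\ge0$, $\pi_{v\ominus t}(p)=\pi_v(p+t\one)$. By (S1), discounting preserves gross substitutes.

Fix a profile $w$ of gross substitutes valuations and $\sigma\in\R^I_+$. For every allocation $x$ and every $p\ge0$,
\begin{equation}\label{dual}
\sum_j\big[w_j(x_j)-\sigma_j|x_j|\big]\le p(M)+\sum_j\pi_{w_j}(p+\sigma_j\one).
\end{equation}
Equality holds if and only if each $w_j$ demands $x_j$ at $p+\sigma_j\one$ and unsold goods have $p_k=0$. By (S3), applied to the valuations $w_j\ominus\sigma_j$, the minimum of the right-hand side over $p\ge0$ is attained and equals $F_w(\sigma)$.

\begin{lemma}\label{submod}
$F_w$ is submodular on $\R^I_+$.
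\end{lemma}

\begin{proof}
Let $p$ and $p'$ minimize the right-hand side of \eqref{dual} for $\sigma$ and $\sigma'$. Applying (S4) at $(p,-\sigma_j)$ and $(p',-\sigma'_j)$ gives
\[
\pi_{w_j}(p+\sigma_j\one)+\pi_{w_j}(p'+\sigma'_j\one)\ge
\pi_{w_j}\big((p\vee p')+(\sigma_j\wedge\sigma'_j)\one\big)+\pi_{w_j}\big((p\wedge p')+(\sigma_j\vee\sigma'_j)\one\big).
\]
Sum over $j$, add $p(M)+p'(M)=(p\vee p')(M)+(p\wedge p')(M)$, and use \eqref{dual}. The result is $F_w(\sigma)+F_w(\sigma')\ge F_w(\sigma\wedge\sigma')+F_w(\sigma\vee\sigma')$.
\end{proof}

\begin{lemma}\label{round}
Suppose that every $w_j$ has values in $\delta\mathbb Z$. Let $\xi\in[0,\delta)$ and $\sigma'_j:=\delta\lceil(\sigma_j-\xi)/\delta\rceil$. Every $\sigma$-optimal allocation for $w$ is $\sigma'$-optimal for $w$.
\end{lemma}

\begin{proof}
Let $x$ be $\sigma$-optimal, and choose $p\ge0$ giving equality in \eqref{dual}. By (S2), $w_j$ demands $x_j$ at $p+\sigma_j\one$ if and only if, for all $k\notin x_j$ and $l\in x_j$,
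\begin{align*}
p_k-(-\sigma_j)&\ge w_j(x_j\cup\{k\})-w_j(x_j),\\
(-\sigma_j)-p_l&\ge w_j(x_j\setminus\{l\})-w_j(x_j),\\
p_k-p_l&\ge w_j\big((x_j\setminus\{l\})\cup\{k\}\big)-w_j(x_j).
\end{align*}
Each inequality has the form $z-z'\ge c$ with $c\in\delta\mathbb Z$. The function $\phi(z):=\delta\lfloor(z+\xi)/\delta\rfloor$ is nondecreasing and commutes with adding multiples of $\delta$, so $\phi(z)-\phi(z')\ge c$ as well. Moreover, $\phi(0)=0$ and $\phi(-\sigma_j)=-\sigma'_j$. Hence $\sigma'\ge0$, the prices $p'_k:=\phi(p_k)$ are nonnegative and vanish on unsold goods, and each $w_j$ demands $x_j$ at $p'+\sigma'_j\one$. So $x$ and $p'$ give equality in \eqref{dual} for $\sigma'$.
\end{proof}

\subsection{Proof of Proposition \ref{grid}}\label{mainproof}

Set $\tau_0:=0$, and let $e_i$ be the $i$-th unit vector of $\R^I$. The definitions imply that
\[
F_{(w_i\ominus\delta,w_{-i})}(\sigma)=F_w(\sigma+\delta e_i)
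\quad\text{and}\quad
F_{(0,w_{-i})}(\sigma)=F_w(\sigma+Ke_i)\ \text{ for all large }K.
\]

\subsubsection{Incentive compatibility}

Let $x=x^*(\theta)$. It is efficient, and $\theta_i(x_i)=w_i(x_i)-\tau_i|x_i|$, because otherwise shrinking $x_i$ would improve on a $\tau$-optimal allocation. By Lemma \ref{round} with $\xi=\tau_{i-1}$, $x$ is also $d^i$-optimal for $w$.

Let $\theta'=(\theta'_i,\theta_{-i})$ have gross valuations $w'$, and choose $T\subseteq x_i$ with $\theta'_i(x_i)=w'_i(T)-\tau_i|T|$. Using the allocation $(T,x_{-i})$ to bound $F_{w'}(d^i)$ from below,
\begin{align*}
U^*_i(\theta')-U^*_i(\theta)=F_{w'}(d^i)-F_w(d^i)
&\ge w'_i(T)-w_i(x_i)+\delta\big(|x_i|-|T|\big)\\
&\ge w'_i(T)-w_i(x_i)+\tau_i\big(|x_i|-|T|\big)=\theta'_i(x_i)-\theta_i(x_i).
\end{align*}
So $\theta'_i$ does not gain by reporting $\theta_i$. Since $U^*_i\ge0$, the auction belongs to $\mathcal M$.

\subsubsection{Rents}

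Fix $w$, $i$, and an integer $r\ge1$. Let $T$ be any $(\tau+r\delta e_i)$-optimal allocation for $w$. Lemma \ref{round} with $\xi=\tau_{i-1}$ shows that $T$ is $(d^i+r\delta e_i)$-optimal. With $\xi=\tau_i$, it shows that $T$ is $(d^i+(r-1)\delta e_i)$-optimal. Therefore
\begin{equation}\label{step}
F_w\big(d^i+(r-1)\delta e_i\big)-F_w\big(d^i+r\delta e_i\big)=\delta|T_i| .
\end{equation}
Write $k_r:=|T_i|$, which is zero for large $r$, and $k_0:=|x^*_i(\theta)|$. Summing \eqref{step} gives $U^*_i(\theta)=\delta\sum_{r\ge1}k_r$. Let $f_r:=F_w(\tau+r\delta e_i)$. Evaluating each of two consecutive problems at the other's optimum gives $\delta k_{r+1}\le f_r-f_{r+1}\le\delta k_r$. Since $U^V_i(\theta)=\sum_{r\ge0}(f_r-f_{r+1})$, it follows that $U^*_i(\theta)\le U^V_i(\theta)\le U^*_i(\theta)+\delta k_0$. These are the bounds in the proposition.

\begin{lemma}\label{parent}
Let $\theta_i$ be the parent of $\theta'_i$, let $\theta'=(\theta'_i,\theta_{-i})$, and let $D:=U^*_i(\theta')-U^*_i(\theta)$.
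\begin{enumerate}
\item[(a)] $0\le D\le m\delta$, and $\theta'_i(x_i)-\theta_i(x_i)\ge D$ for every allocation $x$ that is efficient at $\theta$.
\item[(b)] $R^*(\theta)\le R^*(\theta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w'$ underlie $\theta'$ and put $\sigma:=\tau+\delta e_i$, so that $\theta_j=w'_j\ominus\sigma_j$ for every $j$. Given $x$ efficient at $\theta$, choose $T_j\subseteq x_j$ with $\theta_j(x_j)=w'_j(T_j)-\sigma_j|T_j|$. Then $T$ is $\sigma$-optimal for $w'$, and \eqref{step} with $r=1$ gives $D=\delta|T_i|$. Also
\[
\theta'_i(x_i)\ge w'_i(T_i)-\tau_i|T_i|=\theta_i(x_i)+D .
\]
This proves (a). It also shows that $W(\theta')\ge W(\theta)+D$, so $W-U^*_i$ is at least as large at $\theta'$ as at $\theta$. For $j\ne i$ and large $K$, Lemma \ref{submod} gives
\begin{align*}
U^*_j(\theta')&=F_{w'}(d^j)-F_{w'}(d^j+Ke_j)\\
&\le F_{w'}(d^j+\delta e_i)-F_{w'}(d^j+\delta e_i+Ke_j)=U^*_j(\theta).
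\end{align*}
Since $R^*=(W-U^*_i)-\sum_{j\ne i}U^*_j$, (b) follows.
\end{proof}

\subsubsection{A bound on revenue}

Recall the notation of Section \ref{bayes}. A steep prior $\rho$ has full support, so one can define a belief system $\beta^\rho$ by making $\beta^\rho_i(\theta_{-i}\mid\theta_i)$ proportional to $\lambda_i(\theta_i,\theta_{-i})$.

\begin{lemma}\label{bound}
If $\rho$ is steep, every $\beta^\rho$-feasible mechanism satisfies
\[
\E_\rho[R^*-R]\ge\sum_\theta\omega(\theta)L(\theta)\ge0 .
\]
\end{lemma}

\begin{proof}
Let $Z_i:=U_i-U^*_i$, and take $\theta$, $\theta'$, and $D$ as in Lemma \ref{parent}. The lottery $Q(\theta)$ puts probability at most $L(\theta)/g$ on inefficient allocations, and $\theta'_i\ge\theta_i$ on every bundle. By Lemma \ref{parent}(a),
\begin{equation}\label{mimic}
\E_{Q(\theta)}\big[\theta'_i(x_i)-\theta_i(x_i)\big]\ge D-\kappa L(\theta).
\end{equation}
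By reporting $\theta_i$ against $\theta_{-i}$, type $\theta'_i$ obtains $U_i(\theta)$ plus the left-hand side of \eqref{mimic}. His Bayesian incentive constraint therefore implies
\[
\sum_{\theta_{-i}}\lambda_i(\theta'_i,\theta_{-i})\big[Z_i(\theta'_i,\theta_{-i})-Z_i(\theta_i,\theta_{-i})+\kappa L(\theta_i,\theta_{-i})\big]\ge0 .
\]
Since $U^*_i(0,\theta_{-i})=0$, the participation constraint of the zero type implies
\[
\sum_{\theta_{-i}}\lambda_i(0,\theta_{-i})Z_i(0,\theta_{-i})\ge0 .
\]
Add these inequalities over all types of bidder $i$. The sum of $\lambda_i(\theta'_i,\theta_{-i})$ over the types $\theta'_i$ whose parent is $\theta_i$ equals $\lambda_i(\theta)-\rho(\theta)$. Hence
\[
\sum_\theta\rho(\theta)Z_i(\theta)+\kappa\sum_\theta\big[\lambda_i(\theta)-\rho(\theta)\big]L(\theta)\ge0 .
\]
By \eqref{account}, $R^*-R=L+\sum_iZ_i$. Summing over $i$ proves the lemma.
\end{proof}

\subsubsection{Proper robustness and uniqueness}

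List the profiles as $\theta^1,\ldots,\theta^N$ in nondecreasing order of $R^*$, breaking ties in nondecreasing order of $\sum_jw_j(M)$. Replacing a type by his parent weakly lowers $R^*$, by Lemma \ref{parent}(b), and strictly lowers $\sum_jw_j(M)$. It therefore leads to an earlier profile. Consequently, the prior $\rho_\varepsilon$ with $\rho_\varepsilon(\theta^k)$ proportional to $\varepsilon^k$ is steep for all small $\varepsilon>0$.

Every mechanism in $\mathcal M$ is $\beta$-feasible for every $\beta$. By Lemma \ref{bound}, its payoff vector $y$ satisfies
\begin{equation}\label{poly}
\sum_{k=1}^N\varepsilon^k\big[R^*(\theta^k)-y(\theta^k)\big]\ge0\quad\text{for all small }\varepsilon>0 .
\end{equation}
So the first non-zero bracket, if there is one, is positive. By Lemma \ref{sort}(b), a mechanism is properly robust if and only if $R=R^*$.

An efficient mechanism with the rents \eqref{rent} has $R=R^*$. Conversely, suppose $R=R^*$. Lemma \ref{bound} gives $L=0$. Dominant strategy incentive compatibility and \eqref{mimic} then give $Z_i(\theta'_i,\theta_{-i})\ge Z_i(\theta_i,\theta_{-i})$ whenever $\theta_i$ is the parent of $\theta'_i$. Individual rationality gives $Z_i(0,\theta_{-i})\ge0$. Thus $Z_i\ge0$ everywhere. Since $\sum_iZ_i=R^*-R=0$, all rents are given by \eqref{rent}. \qed

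\subsection{Proof of Proposition \ref{iff}}

Distances between valuations are in the maximum norm. Statement 2 implies statement 3 by Lemma \ref{exist}.

\subsubsection{Sufficiency of substitutes}

Suppose statement 1 holds. By (S4), the gross substitutes valuations form a finite union of polyhedra defined by inequalities with integer coefficients. Those with rational values are therefore dense among them.

For each $n$, take a finite $1/n$-net of $\mathcal V$, and replace each of its elements by a rational gross substitutes valuation within distance $1/n$. Choose $\delta_n\le1/n$ such that all the resulting values lie in $\delta_n\mathbb Z$. Close this set under discounting by $\delta_n$. The result is finite, because repeated discounting reaches zero. Use it as $G_i$ for every bidder, with any admissible handling costs, to obtain a substitutes grid $\Theta^n$.

The map $v\mapsto v\ominus t$ does not increase distances, and $\mathcal V$ is closed under it. So every type is within $1/n$ of $\mathcal V$. Conversely, every element of $\mathcal V$ is within $2/n+m\delta_n$ of some type of each bidder. Thus $(\Theta^n)$ is a discretization, and Proposition \ref{grid} gives statement 2.

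\subsubsection{Entry fees}

\begin{lemma}\label{fee}
Consider a properly robust mechanism on any finite type space. For all $i$ and $\theta_{-i}$, some minimizer $z$ of $R(\cdot,\theta_{-i})$ has $U_i(z,\theta_{-i})=0$.
\end{lemma}

\begin{proof}
Suppose not, and let $t$ be the minimum of $R(\cdot,\theta_{-i})$. Take $\varepsilon>0$ smaller than every positive value of $U_i(\cdot,\theta_{-i})$. Modify the mechanism only when the others report $\theta_{-i}$. Types of $i$ with positive rent keep their lotteries and pay $\varepsilon$ more. Types with zero rent receive nothing and pay nothing, and their goods are left unsold. The other bidders' bundles and payments do not change, so their constraints are unaffected. Bidder $i$ receives a best choice from his old menu with a surcharge of $\varepsilon$, together with the option of leaving. The modified mechanism is therefore in $\mathcal M$.

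Use the modified mechanism with a small probability, and the original otherwise. Revenue rises at every type with positive rent, and so at every minimizer. At types with zero rent it was above $t$, and it stays above $t$. Lemma \ref{sort}(a), with a threshold slightly above $t$, contradicts leximin optimality.
\end{proof}

\subsubsection{Convergence of rents}

The next lemma is a limiting form of the payoff equivalence argument of \cite{Holmstrom}.

\begin{lemma}\label{limit}
Take a sequence as in statement 3. If $\theta^n\in\Theta^n$ converges to $\theta\in\mathcal V^I$, then $U^n_i(\theta^n)\to U^V_i(\theta)$ for all $i$, and $R^n(\theta^n)\to R^V(\theta)$.
\end{lemma}

\begin{proof}
Fix $i$. For any function $h:2^M\to\R$, let
\[
\Phi^n(h):=\max_{z\in\Theta^n_i}\big\{\E_{Q^n(z,\theta^n_{-i})}[h(x_i)]-P^n_i(z,\theta^n_{-i})\big\}.
\]
This function is convex and $1$-Lipschitz. On $\Theta^n_i$ it equals $U^n_i(\cdot,\theta^n_{-i})$, whose minimum is zero by Lemma \ref{fee}. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges locally uniformly to a convex function $\Phi$, and $\min_{\mathcal V}\Phi=0$.

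Given $v\in\mathcal V$, choose $v^n\in\Theta^n_i$ converging to $v$. Let $q$ be a limit point of $Q^n(v^n,\theta^n_{-i})$ along this subsequence. By incentive compatibility and passage to the limit, the linear map $h\mapsto\E_q[h(x_i)]$ is a subgradient of $\Phi$ at $v$. Because welfare losses vanish, $q$ is efficient at $(v,\theta_{-i})$. So the same map is a subgradient at $v$ of the convex function $W(\cdot,\theta_{-i})$.

Along any line segment in $\mathcal V$, the two convex functions thus have the same derivative almost everywhere, and they differ by a constant. The path $t\mapsto v\ominus t$, $t\in[0,1]$, is piecewise linear, lies in $\mathcal V$, and ends at $0$. Hence $\Phi-W(\cdot,\theta_{-i})$ is constant on $\mathcal V$. Comparing minima over $\mathcal V$ gives $\Phi(v)=W(v,\theta_{-i})-W(0,\theta_{-i})$. This limit does not depend on the subsequence, which proves the claim about rents. The claim about revenue follows from \eqref{account}.
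\end{proof}

\subsubsection{Entry can lower Vickrey revenue}

\begin{lemma}\label{entry}
If some $v\in\mathcal V$ violates gross substitutes, there is $\theta\in\mathcal V^I$ with $R^V(\theta)<R^V(0,\theta_{-4})$.
\end{lemma}

\begin{proof}
A function on $\R^M_+$ is submodular if it is submodular in each pair of coordinates. By (S1), there are therefore goods $k\ne l$, and prices $p$ for the goods in $M':=M\setminus\{k,l\}$, at which $\pi_v$ is not submodular in the prices of $k$ and $l$. Since marginal values are at most one, $p$ can be taken in $[0,1]^{M'}$. For $A\subseteq\{k,l\}$, let $u(A):=\max_{S\subseteq M'}\{v(S\cup A)-p(S)\}$, and write
\[
u(\{k\})=u(\emptyset)+a,\qquad u(\{l\})=u(\emptyset)+b,\qquad u(\{k,l\})=u(\emptyset)+a+b+\gamma .
\]
If $\gamma\le0$, then $u-u(\emptyset)$ would be a gross substitutes valuation on two goods by (S4), and (S1) would contradict the choice of $p$. So $\gamma>0$. Also $a,b\ge0$, $a+\gamma\le1$, and $b+\gamma\le1$.

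Give bidder 1 the valuation $v$. Give bidders 2, 3, and 4 the following additive valuations, and give any other bidders the zero valuation.
\[
\begin{array}{c|ccc}
 & M' & k & l\\ \hline
\text{bidder 2} & p & 0 & b\\
\text{bidder 3} & p & 1 & b\\
\text{bidder 4} & 0 & 0 & 1
\end{array}
\]
Suppose bidder 1 and at least one of bidders 2 and 3 are present. Let $q_k$ and $q_l$ be the highest values for $k$ and $l$ among the additive bidders present. Maximal welfare is $p(M')+u(\emptyset)+\Omega(q_k,q_l)$, where
\[
\Omega(q_k,q_l):=\max\{q_k+q_l,\ a+q_l,\ q_k+b,\ a+b+\gamma\}.
\]
In particular, $\Omega(1,1)=2$, $\Omega(0,1)=1+a$, $\Omega(1,b)=1+b$, and $\Omega(0,b)=a+b+\gamma$.

With bidder 4 present, the Vickrey rents of bidders 1 to 4 are $u(\emptyset)$, $0$, $1-a$, and $1-b$. Revenue is $p(M')+a+b$. Without bidder 4, the rents of bidders 1 to 3 are $u(\emptyset)$, $0$, and $1-a-\gamma$. Revenue is $p(M')+a+b+\gamma$.
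\end{proof}

\subsubsection{Necessity of substitutes}

Suppose statement 3 holds. Fix any $\theta\in\mathcal V^I$, and choose $\theta^n\in\Theta^n$ converging to it. By Lemma \ref{fee}, there are types $z^n\in\Theta^n_4$ with
\[
U^n_4(z^n,\theta^n_{-4})=0\qquad\text{and}\qquad R^n(z^n,\theta^n_{-4})\le R^n(\theta^n).
\]
Along a subsequence, $z^n$ converges to some $z\in\mathcal V$. By Lemma \ref{limit}, $W(z,\theta_{-4})=W(0,\theta_{-4})$ and $R^V(z,\theta_{-4})\le R^V(\theta)$.

At any profile $\hat\theta$, $R^V(\hat\theta)=\sum_jW(0,\hat\theta_{-j})-(I-1)W(\hat\theta)$. In passing from $(0,\theta_{-4})$ to $(z,\theta_{-4})$, the last term is unchanged and every term of the sum weakly rises. Hence
\[
R^V(0,\theta_{-4})\le R^V(z,\theta_{-4})\le R^V(\theta).
\]
Since $\theta$ was arbitrary, Lemma \ref{entry} gives statement 1. \qed

\subsection{Proof of Proposition \ref{all}}

Use the list and the priors $\rho_\varepsilon$ from Appendix \ref{mainproof}. The guarantee $y$ of a contingent mechanism is at most its revenue under $\beta^{\rho_\varepsilon}$ at every profile. By Lemma \ref{bound}, $y$ satisfies \eqref{poly} for every $\varepsilon$ such that $\rho_\varepsilon$ is steep. These inequalities are linear, so they also hold for lotteries over contingent mechanisms. The discrete Vickrey auction has guarantee $R^*$. Lemma \ref{sort}(b) completes the proof. \qed

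\subsection{Proof of Proposition \ref{found}}

The first statement follows from Lemma \ref{bound}, with $\beta=\beta^\rho$.

For the second, Lemma \ref{exist} shows that maximizers exist and that their revenue vectors $y^\alpha$ lie in the polytope $Y$ of revenue vectors of $\mathcal M_0$. This polytope also contains $R^*$. Suppose that $y^\alpha\to y\ne R^*$ along a sequence with $\alpha\to\infty$, and let $h:=R^*-y$. An inequality defining $Y$ that binds at $y$ is preserved by moving in the direction $h$, because $y+h\in Y$. The other inequalities are slack near $y$. So $h$ is a feasible direction at $y^\alpha$ for large $\alpha$.

Let $B$ be the set of profiles where $h\ne0$, let $\theta^k$ be its first element in the list of Appendix \ref{mainproof}, and let $t:=\min_By$. By \eqref{poly},
\[
t\le y(\theta^k)<R^*(\theta^k)=\min_BR^* .
\]
Thus $h>0$ at every profile of $B$ where $y=t$. The derivative of the objective at $y^\alpha$ in the direction $h$ is
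\[
\alpha\sum_{\theta\in B}\rho(\theta)\,e^{-\alpha y^\alpha(\theta)}\,h(\theta).
\]
For large $\alpha$, the terms with $y(\theta)=t$ dominate and the derivative is positive. This contradicts optimality. So $y^\alpha\to R^*$. Lemma \ref{bound}, applied with any fixed steep prior, shows that the welfare loss converges to zero. \qed

\end{document}
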